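\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\cM{{\mathcal M}}
\def\cD{{\mathcal D}}

\begin{document}

\title[Counting ergodic measures of planar subshifts]{Counting ergodic measures of planar subshifts via rectangular complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a two-dimensional version of Boshernitzan's theorem: a minimal $\Z^2$-subshift with at most $Cmn$ patterns of size $m\times n$, for all $m$ and $n$, has finitely many ergodic measures. For aperiodic subshifts their number is at most $81C+1$, and transitivity can replace minimality.

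The hypothesis cannot be restricted to squares, or even be dropped for very thin rectangles. For every unbounded non-decreasing function $g$, every metrizable Choquet simplex is the simplex of invariant measures of an aperiodic Toeplitz $\Z^2$-subshift with at most $2mn+ng(n)$ patterns of size $m\times n$ for all large $n$.
\end{abstract}

\maketitle

\section{Introduction}

A subshift with few words has few invariant measures. Katok \cite{Ka73} and Veech \cite{Ve78} showed that a minimal interval exchange has finitely many ergodic measures, and Boshernitzan \cite{Bo85} found a purely combinatorial reason for this: if a minimal $\Z$-subshift has at most $Cn$ words of each length $n$, then the number of its ergodic measures is bounded in terms of $C$. Cyr and Kra \cite{CK19} proved that Boshernitzan's bound is optimal and extended it to the non-atomic measures of non-minimal subshifts. We refer to \cite{DF17,DOP22} for further refinements. Linear growth is the exact threshold. Any prescribed superlinear rate allows uncountably many ergodic measures \cite{CK20}. In fact, sharpening a theorem of Downarowicz \cite{Do91}, Cecchi Bernales and Donoso \cite{CD22} realised every metrizable Choquet simplex by a Toeplitz subshift whose complexity stays below any such rate.

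For a $\Z^2$-subshift $X$, the role of the word count is taken by the number $P_X(m,n)$ of patterns of size $m\times n$. The counterpart of linear growth is growth proportional to the area, as found in products of one-dimensional systems of linear complexity and in the two-dimensional Sturmian sequences of \cite{BV00}. The connection between this regime and periodicity has been studied intensively in the context of Nivat's conjecture \cite{EKM03,QZ04,CK15,KS20}. Its effect on invariant measures is less well understood. Toeplitz $\Z^2$-subshifts of unrestricted complexity realise every metrizable Choquet simplex \cite{Co06}, and the question whether Boshernitzan's theorem holds in the plane has, to our knowledge, remained open. It is closely related to a problem of Julien \cite{ADG16}, who asked whether complexity $O(n^d)$ forces a repetitive aperiodic tiling of $\R^d$ to have finite-dimensional rational cohomology, and hence finitely many ergodic measures. The main obstacle has no one-dimensional counterpart: an aperiodic planar subshift may contain infinite periodic strips of every width, and a measure that lives on such strips accounts for very few patterns.

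In this article we answer the question. The answer is positive if the bound on the complexity is imposed on all rectangles, and negative if it is imposed on squares only. \smallskip

We call $X$ \textit{aperiodic} if none of its points has a non-zero period, and we set
\[
c(X)=\lim_{r\to\infty}\ \sup_{m,n\geq r}\frac{P_X(m,n)}{mn}.
\]
Since $P_X$ is non-decreasing in both variables, $c(X)$ is finite if and only if there is a constant $C$ such that $P_X(m,n)\leq Cmn$ for all $m,n\in\N$.

\begin{theorem}\label{thm: finite}
Let $X$ be a transitive aperiodic $\Z^2$-subshift with $c(X)<\infty$. Then $X$ has at most $81\,c(X)+1$ ergodic invariant probability measures.
\end{theorem}

The linear dependence on $c(X)$ is of the right order (Remark~\ref{rem: order}), although we make no claim about the constant. Since the periodic case reduces to dimension one, we obtain the planar form of Boshernitzan's theorem.

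\begin{corollary}\label{cor: minimal}
Let $X$ be a minimal $\Z^2$-subshift, and suppose that $P_X(m,n)\leq Cmn$ for some $C>0$ and all $m,n\in\N$. Then $X$ has finitely many ergodic invariant probability measures.
\end{corollary}

Two ingredients of the proof are classical. As in \cite{Bo85,CK19}, we assign patterns to measures according to frequencies, and as in \cite{EKM03,QZ04}, we turn a shortage of patterns into short local periods. What is new is that we do not try to exclude periodic strips, but follow their direction while the shape of the rectangle varies. Strips that belong to different measures cannot cross. This forces the direction to stay fixed as a tall rectangle is deformed into a wide one, which is incompatible with aperiodicity. \medskip

The argument uses rectangles of unbounded eccentricity. Our second result shows that this is unavoidable: if the hypothesis is given up on an arbitrarily narrow range of shapes, no restriction on the invariant measures remains.

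\begin{theorem}\label{thm: simplex}
Let $K$ be a non-empty metrizable Choquet simplex and let $g:\N\to[1,\infty)$ be non-decreasing and unbounded. Then there exists an aperiodic Toeplitz $\Z^2$-subshift $X$ such that
\begin{enumerate}
\item the set of invariant probability measures of $X$ is affinely homeomorphic to $K$;
\item $P_X(m,n)\leq 2mn+n\,g(n)$ for all $m$ and all sufficiently large $n$.
\end{enumerate}
\end{theorem}

Thus $P_X(m,n)\leq 3mn$ as soon as $n$ is large and $m\geq g(n)$. Taking $g(n)=o(n)$ gives $P_X(n,n)\leq(2+o(1))n^2$. The examples are obtained from the one-dimensional ones in \cite{CD22} by coding with a window, in the manner in which Toeplitz arrays are represented as model sets in \cite{BJL16,CDGJ25}. Periodic lines have been used before by Cassaigne \cite{Ca00} to keep the complexity of aperiodic configurations low.
\medskip

{\textit{Structure of the article.}}\quad Section~\ref{sec: background} fixes the terminology and states the one-dimensional results we use. In Section~\ref{sec: periods} we show how local periods give rise to infinite periodic strips. These strips are compared for different measures and shapes in Section~\ref{sec: counting}, which contains the proofs of Theorem~\ref{thm: finite} and Corollary~\ref{cor: minimal}. The construction for Theorem~\ref{thm: simplex} is carried out in Section~\ref{sec: construction}.

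\section{Definitions and background}\label{sec: background}

Let $A$ be a finite alphabet and $d\geq1$. The group $\Z^d$ acts on $A^{\Z^d}$ by $(\sigma^vx)(u)=x(u+v)$. A \textbf{$\Z^d$-subshift} is a non-empty closed invariant set $X\subseteq A^{\Z^d}$. It is \textbf{transitive} if some orbit is dense in $X$, and \textbf{minimal} if every orbit is. It is \textbf{aperiodic} if $\sigma^vx\neq x$ for all $x\in X$ and $v\neq0$. As the set of points fixed by $\sigma^v$ is closed and invariant, a minimal subshift is either aperiodic or is fixed pointwise by some $\sigma^v$ with $v\neq0$.

We write $\cM(X)$ for the set of invariant Borel probability measures on $X$, with the weak* topology. Distinct ergodic measures are mutually singular, and in particular linearly independent.

\subsection{Patterns and complexity}
For a finite set $D\subseteq\Z^d$, a \textbf{pattern of $X$ on $D$} is a restriction $x|_D$ with $x\in X$. A pattern $\pi$ on $D$ \textbf{occurs in $y$ at $z$} if $(\sigma^zy)|_D=\pi$. A vector $v$ is a \textbf{period of $x$ on $D$} if $x(u)=x(u+v)$ whenever both $u$ and $u+v$ belong to $D$. This property depends only on $x|_D$, so we also speak of the periods of a pattern or of a word.

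For $d=2$, the \textbf{rectangular complexity} $P_X(m,n)$ is the number of patterns of $X$ on $\{0,\ldots,m-1\}\times\{0,\ldots,n-1\}$. For a $\Z$-subshift $Y$, we denote the shift by $S$ and the number of words of length $n$ by $P_Y(n)$. If $Y$ is infinite, then $P_Y(n)>n$ for all $n$.

\begin{theorem}[\cite{Bo85}]\label{thm: Bosh}
A minimal $\Z$-subshift $Y$ with $P_Y(n)=O(n)$ has finitely many ergodic measures.
\end{theorem}

\subsection{Toeplitz arrays}
A point $x\in A^{\Z^d}$ is a \textbf{Toeplitz array} if for every $u\in\Z^d$ there is a subgroup $\Gamma\leq\Z^d$ of finite index such that $x$ is constant on $u+\Gamma$. Its orbit closure is minimal and is called a \textbf{Toeplitz subshift}.

\begin{theorem}[\cite{CD22}]\label{thm: CD}
Let $K$ be a non-empty metrizable Choquet simplex and let $(p_n)_{n\in\N}$ be positive numbers with $n/p_n\to0$. Then there is an infinite Toeplitz $\Z$-subshift $Y$ such that $\cM(Y)$ is affinely homeomorphic to $K$ and $P_Y(n)/p_n\to0$.
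\end{theorem}

\section{Local periods and periodic strips}\label{sec: periods}

A \textbf{shape} is a pair $s=(m,n)$ of positive integers. It defines a norm on $\R^2$ and a family of boxes,
\[
\|u\|_s=\max\left\{\frac{|u_1|}{m},\frac{|u_2|}{n}\right\},\qquad B_t(s)=\{u\in\Z^2:\|u\|_s\leq t\}.
\]
Throughout this section the shape is fixed, we omit it from the notation, and all distances refer to this norm.

\subsection{Continuation of periods}
In a doubly periodic region, any further period spreads from the centre outwards.

\begin{lemma}\label{lem: continuation}
Let $y\in A^{\Z^2}$ have linearly independent periods $a,b\in B_1$ on $B_4$, and let $v\in B_1$. If $y(w+v)=y(w)$ for all $w\in B_1$, then the same holds for all $w\in B_2$.
\end{lemma}

\begin{proof}
Let $w\in B_2$ and write $w=\alpha a+\beta b$ with $\alpha,\beta\in\R$. If $t\in[0,1]$ and the integers $i,j$ satisfy $|i-t\alpha|\leq\frac12$ and $|j-t\beta|\leq\frac12$, then
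\[
\|w-ia-jb\|=\|(1-t)w+(t\alpha-i)a+(t\beta-j)b\|\leq 2(1-t)+1 .
\]
Let $t$ increase from $0$ to $1$, starting with $i=j=0$ and changing one of these integers at a time. This produces points $w=w_0,w_1,\ldots,w_l$ in $B_3$, with $w_l\in B_1$, whose consecutive differences lie in $\{\pm a,\pm b\}$. All these points, as well as their translates by $v$, belong to $B_4$. Hence $y(w)=y(w_l)=y(w_l+v)=y(w+v)$.
\end{proof}

\subsection{Periodic strips}
Let $X$ be a $\Z^2$-subshift. The following notion describes patterns that force an infinite periodic strip wherever they appear.

\begin{definition}\label{def: strip}
A pattern $\pi$ of $X$ on $B_4$ \textbf{generates a strip} with period $v\in B_1\setminus\{0\}$ if $v$ is a period of $\pi$ and the following holds: whenever $\pi$ occurs in some $y\in X$ at $z$, every point of the line $z+\R v$ lies within distance $\frac12$ of an occurrence of $\pi$ in $y$. We call $\R v$ the \textbf{direction} of the strip.
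\end{definition}

In this situation we have
\begin{equation}\label{eq: strip periodic}
y(w+v)=y(w)\quad\text{for all }w\in\Z^2\text{ within distance $2$ of }z+\R v .
\end{equation}
Indeed, $\pi$ occurs at some $z'$ with $\|w-z'\|\leq\frac52$, and both $w$ and $w+v$ lie in $z'+B_4$.

\begin{proposition}\label{prop: strip}
Let $X$ be aperiodic and let $\cD\subseteq X$ be a non-empty set such that membership of $x\in X$ in $\cD$ depends only on $x|_{B_1}$. Suppose that for every $x\in\cD$ there is $v\in B_1\setminus\{0\}$ with
\begin{equation}\label{eq: strong period}
x(w+v)=x(w)=x(w-v)\quad\text{for all }w\in B_4 .
\end{equation}
Then there exists $x\in\cD$ such that $x|_{B_4}$ generates a strip.
\end{proposition}

\begin{proof}
Let $\Pi(x)$ be the set of all $v\in B_1\setminus\{0\}$ which are periods of $x$ on $B_4$. This set depends only on $x|_{B_4}$, and it is non-empty for $x\in\cD$.

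We first show that $\Pi(x)$ is contained in a line through the origin for some $x\in\cD$. Suppose that this is not the case. Fix $x\in\cD$ and linearly independent $a,b\in\Pi(x)$, and put $V=\{\pm a,\pm b\}$. Consider
\[
Z=\{z\in\Z^2:\sigma^zx\in\cD\text{ and }x(w+v)=x(w)\text{ for all }w\in z+B_1,\ v\in V\}.
\]
Clearly $0\in Z$. Let $z\in Z$. By assumption $\Pi(\sigma^zx)$ contains two independent vectors, so Lemma~\ref{lem: continuation} gives $x(w+v)=x(w)$ for all $w\in z+B_2$ and $v\in V$. For each $v\in V$, the box $z+v+B_1$ is contained in $z+B_2$. Moreover, $\sigma^{z+v}x$ agrees with $\sigma^zx$ on $B_1$ and therefore belongs to $\cD$. Thus $z+V\subseteq Z$, and by induction $\Z a+\Z b\subseteq Z$. Every point of $\Z^2$ lies within distance $\frac12\|a\|+\frac12\|b\|\leq1$ of this lattice. It follows that $\sigma^ax=x$, contradicting aperiodicity.

Hence we can choose $x\in\cD$ and $v\in\Pi(x)$ with $\Pi(x)\subseteq\R v$. Suppose that $\pi=x|_{B_4}$ occurs in $y\in X$ at $z$. Then $\sigma^zy\in\cD$, so $\sigma^zy$ satisfies \eqref{eq: strong period} for some $v'\in B_1\setminus\{0\}$. In particular, $\pi$ also occurs at $z+v'$ and at $z-v'$, and $v'\in\Pi(\sigma^zy)=\Pi(x)\subseteq\R v$. The same reasoning applies to every occurrence of $\pi$ on the line $z+\R v$. These occurrences therefore form a discrete subset of the line in which each point has another one on either side at distance at most $1$. Consequently, every point of the line lies within distance $\frac12$ of an occurrence.
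\end{proof}

\section{Counting ergodic measures}\label{sec: counting}

Unless stated otherwise, $X$ denotes a transitive aperiodic $\Z^2$-subshift in this section, and $\mu_1,\ldots,\mu_k$ are distinct ergodic measures on $X$.

\subsection{Assigning patterns to measures}\label{subsect: assigning}
The $\mu_i$ are mutually singular, so there are pairwise disjoint clopen sets $U_1,\ldots,U_k\subseteq X$ with $\mu_i(U_i)>\frac{39}{40}$. Choose $r$ such that all of them are determined by the coordinates in $\{-r,\ldots,r\}^2$, and recode $X$ by taking the patterns on this square as the new letters. The resulting subshift is conjugate to $X$ and has complexity $P_X(m+2r,n+2r)$, so that $c(X)$ is unchanged. We may therefore assume that there are pairwise disjoint sets $A_1,\ldots,A_k\subseteq A$ with
\begin{equation}\label{eq: letters}
\mu_i(\{x\in X:x(0)\notin A_i\})<\tfrac1{40}\qquad(i=1,\ldots,k).
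\end{equation}

For a shape $s=(m,n)$, let $\cD_i(s)$ be the set of all $x\in X$ with
\[
\#\{u\in B_1(s):x(u)\notin A_i\}\leq\tfrac1{40}\,\#B_1(s).
\]
Integrating the left side with respect to $\mu_i$ and using \eqref{eq: letters}, we see that $\cD_i(s)\neq\emptyset$. We will use the elementary bounds
\[
\#B_{1/2}(s)\geq mn\qquad\text{and}\qquad\#B_1(s)=(2m+1)(2n+1)\leq 9mn .
\]

A pattern of $X$ on $B_{9/2}(s)$ is of \textbf{type $i$} if more than half of its letters on $B_{1/2}(s)$ belong to $A_i$. Let $N_i(s)$ be the number of such patterns. No pattern has two types, and hence
\begin{equation}\label{eq: sum}
\sum_{i=1}^kN_i(s)\leq P_X(9m+1,9n+1).
\end{equation}
We say that $i$ is \textbf{deficient at $s$} if $N_i(s)<mn$.

\begin{lemma}\label{lem: deficient}
If $i$ is deficient at $s$, then there exists $x\in\cD_i(s)$ such that $x|_{B_4(s)}$ generates a strip with respect to the shape $s$.
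\end{lemma}

\begin{proof}
We verify the hypothesis of Proposition~\ref{prop: strip} for $\cD=\cD_i(s)$. Let $x\in\cD_i(s)$ and $u\in B_{1/2}$. The box $u+B_{1/2}$ has at least $mn$ sites and is contained in $B_1$, so at most $\frac9{40}mn$ of its sites carry a letter outside $A_i$. Thus $(\sigma^ux)|_{B_{9/2}}$ is of type $i$.

There are at least $mn>N_i(s)$ choices of $u$. Hence there are distinct $u,u'\in B_{1/2}$ such that $\sigma^ux$ and $\sigma^{u'}x$ agree on $B_{9/2}$. Put $v=u'-u\in B_1\setminus\{0\}$. For $w\in B_4$, both $w-u$ and $w-u'$ lie in $B_{9/2}$. Evaluating at these two points gives $x(w)=x(w+v)$ and $x(w-v)=x(w)$, which is \eqref{eq: strong period}.
\end{proof}

\subsection{Directions of strips}
Whenever $i$ is deficient at $s$, we fix a pattern $\pi(i,s)$ as in Lemma~\ref{lem: deficient}, together with a period $v(i,s)$ of the strip it generates. We denote the direction of this strip by $\ell(i,s)$. Two shapes are \textbf{adjacent} if they agree in one entry and differ by $1$ in the other.

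\begin{lemma}\label{lem: no crossing}
Let $s$ and $s'$ be equal or adjacent shapes. Suppose that $i$ is deficient at $s$, that $i'$ is deficient at $s'$, and that $i\neq i'$. Then $\ell(i,s)=\ell(i',s')$.
\end{lemma}

\begin{proof}
We may assume that $s=(m,n)$ is the smaller shape. Then $\|\cdot\|_{s'}\leq\|\cdot\|_s$ and $\#B_1(s')\leq(2m+3)(2n+3)\leq25mn$.

By transitivity there is $y\in X$ in which both $\pi(i,s)$ and $\pi(i',s')$ occur, say at $z$ and $z'$. If the two directions are different, then the lines $z+\ell(i,s)$ and $z'+\ell(i',s')$ meet in a point $q\in\R^2$. By Definition~\ref{def: strip}, there are $z_1,z_2\in\Z^2$ with
\[
\sigma^{z_1}y\in\cD_i(s),\quad\|z_1-q\|_s\leq\tfrac12,\qquad
\sigma^{z_2}y\in\cD_{i'}(s'),\quad\|z_2-q\|_{s'}\leq\tfrac12 .
\]
The set $Q=\{u\in\Z^2:\|u-q\|_s\leq\frac12\}$ has at least $mn$ elements, and it is contained in both $z_1+B_1(s)$ and $z_2+B_1(s')$. Since $A_i$ and $A_{i'}$ are disjoint, each site of $Q$ carries a letter outside $A_i$ or a letter outside $A_{i'}$. This gives $mn\leq\frac9{40}mn+\frac{25}{40}mn$, a contradiction.
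\end{proof}

On the other hand, only the vertical direction can persist when the shape becomes very tall.

\begin{lemma}\label{lem: persistence}
Let $m\in\N$ and let $\ell$ be a line through the origin. Suppose that for infinitely many $n$ some index $i_n$ is deficient at $(m,n)$, with $\ell(i_n,(m,n))=\ell$. Then $\ell$ is vertical. Likewise, if this happens for infinitely many shapes $(n,m)$, then $\ell$ is horizontal.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first statement. Suppose that $\ell$ has finite slope $\kappa$. The vectors $v(i_n,(m,n))$ lie in $\ell\cap\Z^2$ and their first coordinates are at most $m$ in absolute value. So they take only finitely many values, and we may assume that all of them equal some $v\neq0$.

Choose $y_n\in X$ in which $\pi(i_n,(m,n))$ occurs at the origin. By \eqref{eq: strip periodic},
\[
y_n(w+v)=y_n(w)\quad\text{whenever }|w_2-\kappa w_1|\leq2n .
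\]
Any accumulation point $y\in X$ of $(y_n)$ therefore satisfies $\sigma^vy=y$. This contradicts aperiodicity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: finite}.}
Suppose that $X$ has $k>81\,c(X)+1$ distinct ergodic measures, and recode $X$ as in Section~\ref{subsect: assigning}. By the definition of $c(X)$, there is $m_0\in\N$ such that
\[
P_X(9m+1,9n+1)<(k-1)\,mn\quad\text{for all }m,n\geq m_0 .
\]
For such a shape $s=(m,n)$, inequality \eqref{eq: sum} shows that at most $k-2$ indices satisfy $N_i(s)\geq mn$. In other words, at least two indices are deficient at $s$.

By Lemma~\ref{lem: no crossing}, the direction $\ell(i,s)$ is the same for all indices $i$ that are deficient at $s$. Denote it by $\ell(s)$. Let $s,s'$ be adjacent shapes with all entries at least $m_0$. We can choose $i$ deficient at $s$ and then $i'\neq i$ deficient at $s'$, so the same lemma yields $\ell(s)=\ell(s')$. Consequently, $\ell(s)$ equals a single line $\ell$ for all shapes in the chain
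\[
\ldots,\ (m_0,m_0+2),\ (m_0,m_0+1),\ (m_0,m_0),\ (m_0+1,m_0),\ (m_0+2,m_0),\ \ldots
\]
Applying Lemma~\ref{lem: persistence} to the two ends of this chain, we find that $\ell$ is both vertical and horizontal. This contradiction proves the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{cor: minimal}]
If $X$ is aperiodic, then Theorem~\ref{thm: finite} applies. Otherwise some $v=(v_1,v_2)\neq0$ fixes all points of $X$. Exchanging the coordinates and replacing $v$ by $-v$ if necessary, we may assume that $v_1>0$.

Every $x\in X$ is then determined by its restriction to $\{0,\ldots,v_1-1\}\times\Z$. Hence $(X,\sigma^{(0,1)})$ is conjugate to a $\Z$-subshift of complexity $P_X(v_1,n)=O(n)$. The subgroup $H=\Z v+\Z(0,1)$ has finite index in $\Z^2$, so $X$ is a finite union of $H$-minimal sets. As $v$ acts trivially, these sets are minimal for $\sigma^{(0,1)}$. By Theorem~\ref{thm: Bosh}, the $\sigma^{(0,1)}$-invariant measures on $X$ span a finite-dimensional space. This space contains $\cM(X)$, which therefore has only finitely many ergodic elements.
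\end{proof}

\begin{remark}\label{rem: order}
For every $k\geq2$, Cyr and Kra \cite{CK19} constructed a minimal $\Z$-subshift $Y$ with exactly $k$ ergodic measures and $\limsup_nP_Y(n)/n=k+1$. Let $X$ consist of the arrays $(i,j)\mapsto(t(i),y(j))$, where $y\in Y$ and $t$ ranges over a Sturmian subshift. Then $X$ is minimal and aperiodic with $P_X(m,n)=(m+1)P_Y(n)$, so $c(X)=k+1$. Since Sturmian subshifts are uniquely ergodic, $X$ has exactly $k$ ergodic measures. Thus the bound in Theorem~\ref{thm: finite} is optimal up to a constant factor.

If $t$ is taken to be constant instead, we obtain a minimal subshift with $c(X)=0$ and $k$ ergodic measures. So the quantitative bound does require aperiodicity.
\end{remark}

\section{Construction of Toeplitz arrays of low complexity}\label{sec: construction}

The purpose of this section is to turn a $\Z$-subshift into an aperiodic $\Z^2$-subshift with the same invariant measures, at a small cost in complexity. Theorem~\ref{thm: simplex} will follow from the next statement.

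\begin{proposition}\label{prop: transfer}
Let $Y$ be an infinite minimal $\Z$-subshift and let $h:\N\to[2,\infty)$ be non-decreasing and unbounded. Then there is a minimal aperiodic $\Z^2$-subshift $X$ such that $\cM(X)$ is affinely homeomorphic to $\cM(Y)$ and
\begin{equation}\label{eq: transfer}
P_X(m,n)\leq2mn+h(n)P_Y(5n)\quad\text{for all }m,n\in\N .
\end{equation}
If $Y$ is a Toeplitz subshift, then $X$ can be chosen to be a Toeplitz subshift.
\end{proposition}

We fix $Y$ and $h$, together with a point $y^*\in Y$. In the Toeplitz case we also fix a Toeplitz sequence $y^\circ\in Y$, and we choose $y^*$ outside its orbit. This is possible because $Y$ is uncountable.

\subsection{Construction of the window}
We need small neighbourhoods of $y^*$ whose return times are comparable to their radii.

\begin{lemma}\label{lem: radii}
For infinitely many $r$, the word $y^*|_{[-r,r]}$ has no period in $\{1,\ldots,r\}$.
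\end{lemma}

\begin{proof}
Let $q(r)$ be the least positive period of $w_r=y^*|_{[-r,r]}$. The function $q$ is non-decreasing, and it is unbounded because $y^*$ is not periodic. It thus suffices to show that $q(r+1)>q(r)$ implies $q(r+1)>r+1$.

Suppose that $q(r)<q(r+1)\leq r+1$. The word $w_r$ has both periods $q(r)$ and $q(r+1)$, and their sum is at most its length $2r+1$. By the theorem of Fine and Wilf \cite{FW65}, their greatest common divisor is a period of $w_r$ as well. Hence $q(r)$ divides $q(r+1)$. Now $w_{r+1}$ has period $q(r+1)$ and contains a subword of length at least $q(r+1)$ with period $q(r)$. So $w_{r+1}$ has period $q(r)$, a contradiction.
\end{proof}

Put $r_0=0$, and use Lemma~\ref{lem: radii} to choose positive integers $r_1<r_2<\ldots$ such that for every $k\geq1$
\begin{enumerate}
\item[(R1)] the word $y^*|_{[-r_k,r_k]}$ has no period in $\{1,\ldots,r_k\}$;
\item[(R2)] $r_k\geq2r_{k-1}$;
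\item[(R3)] $h(n)\geq2^{k+1}$ whenever $2n\geq r_k$.
\end{enumerate}
Note that (R3) also holds for $k=0$. Let $V_0=Y$ and, for $k\geq1$, let $V_k$ be the set of all $y\in Y$ that agree with $y^*$ on $[-r_k,r_k]$. The \textbf{level} of $y\in Y$ is
\[
\lambda(y)=\sup\{k\geq0:y\in V_k\}.
\]
It is infinite at $y^*$, and it is finite and locally constant elsewhere.

Let $\Z_2$ denote the group of $2$-adic integers. The group $\Z^2$ acts freely and minimally on $\Omega=\Z_2\times Y$ by $(i,j)\cdot(a,y)=(a+i,S^jy)$. We define the \textbf{window}
\[
W=\{(a,y)\in\Omega:a\in2^{\lambda(y)}\Z_2\},
\]
where $2^\infty\Z_2=\{0\}$. Its indicator function $1_W$ is continuous at every point other than $(0,y^*)$. This is clear at points $(a,y)$ with $y\neq y^*$. At a point $(a,y^*)$ with $a\notin2^k\Z_2$, it holds because the neighbourhood $(a+2^k\Z_2)\times V_k$ is disjoint from $W$.

For $\omega=(a,y)\in\Omega$, we define an array $x_\omega$ by
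\[
x_\omega(i,j)=\bigl(y(j),\,1_W(a+i,S^jy)\bigr).
\]
Thus the $j$-th row carries the constant letter $y(j)$, together with marks at distance $2^{\lambda(S^jy)}$ from each other. We have $\sigma^vx_\omega=x_{v\cdot\omega}$. Let $\Omega'$ be the complement of the orbit of $(0,y^*)$, and set
\[
X=\overline{\{x_\omega:\omega\in\Omega'\}} .
\]

\subsection{Fibres and invariant measures}

\begin{lemma}\label{lem: factor}
There is a factor map $\beta:X\to\Omega$ with $\beta^{-1}(\{\omega\})=\{x_\omega\}$ for all $\omega\in\Omega'$. The subshift $X$ is minimal and aperiodic, and it is a Toeplitz subshift if $Y$ is.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closure of $\{(\omega,x_\omega):\omega\in\Omega'\}$ in $\Omega\times X$. It is invariant and projects onto both factors. Let $(\omega,x)\in\Gamma$ with $\omega=(a,y)$. By the continuity properties of $1_W$, the arrays $x$ and $x_\omega$ coincide, except possibly for the mark at a site $v$ with $v\cdot\omega=(0,y^*)$. In particular, $x=x_\omega$ if $\omega\in\Omega'$.

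Further, $x$ determines $\omega$. The sequence $y$ is read off from the first coordinates. For each $k$, the orbit of $y$ visits $V_k$ infinitely often and passes through $y^*$ at most once. So there is a row of finite level at least $k$, and its marks determine $a$ modulo $2^k$. Hence $\Gamma$ is the graph of a factor map $\beta:X\to\Omega$ with the stated fibres.

Since $\Omega$ is minimal, every non-empty closed invariant subset of $X$ is mapped onto $\Omega$. It therefore contains $x_\omega$ for all $\omega\in\Omega'$ and equals $X$. Aperiodicity holds because the action on $\Omega$ is free.

Finally, in the Toeplitz case let $\omega=(0,y^\circ)\in\Omega'$ and $(i,j)\in\Z^2$. The level $l=\lambda(S^jy^\circ)$ is finite and is determined by the word $y^\circ|_{[j-r_{l+1},j+r_{l+1}]}$. As $y^\circ$ is Toeplitz, there is $p\in\N$ such that the same word appears around every point of $j+p\Z$. Then $x_\omega$ is constant on $(i,j)+2^l\Z\times p\Z$. Hence $x_\omega$ is a Toeplitz array.
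\end{proof}

\begin{lemma}\label{lem: measures}
The set $\cM(X)$ is affinely homeomorphic to $\cM(Y)$.
\end{lemma}

\begin{proof}
The set $\Omega\setminus\Omega'$ is a single infinite orbit, so it is null for every invariant probability measure on $\Omega$. By Lemma~\ref{lem: factor}, the continuous affine map $\beta_*:\cM(X)\to\cM(\Omega)$ is therefore bijective, its inverse being the push-forward under $\omega\mapsto x_\omega$.

An invariant measure on $\Omega$ is invariant under translation of the first coordinate by the dense subgroup $\Z$, and hence by all of $\Z_2$. So it is the product of the Haar measure with an element of $\cM(Y)$. Conversely, all such products are invariant. Thus the projection $\cM(\Omega)\to\cM(Y)$ is a continuous affine bijection as well, and compactness completes the proof.
\end{proof}

\subsection{The complexity of the construction}
The following estimate completes the proof of Proposition~\ref{prop: transfer}.

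\begin{lemma}\label{lem: complexity}
The subshift $X$ satisfies \eqref{eq: transfer}.
\end{lemma}

\begin{proof}
Fix $m,n\in\N$ and let $k\geq0$ be maximal with $r_k\leq2n$. Since $r_{k+1}>2n$, condition (R2) gives $r_{k+1}\geq n+r_k$. It suffices to count the patterns of the arrays $x_\omega$, with $\omega=(a,y)\in\Omega'$, on $\{0,\ldots,m-1\}\times\{0,\ldots,n-1\}$. Let $I=[-r_k,n-1+r_k]$, an interval with at most $5n$ integer points. If a row $j\in\{0,\ldots,n-1\}$ is known to have level at most $k$, then it is determined by $y|_I$ and by the residue of $a$ modulo $2^k$.

It follows that there are at most $2^kP_Y(5n)$ patterns in which all $n$ rows have level at most $k$.

Suppose now that some row $j$ has level $l\geq k+1$, possibly $l=\infty$. There is no other such row $j'$, since $|j-j'|<n<r_{k+1}$ would be a period of $y^*|_{[-r_{k+1},r_{k+1}]}$, contradicting (R1). Moreover, $I\subseteq[j-r_{k+1},j+r_{k+1}]$, so that $y|_I$ is determined by $j$. The pattern is thus determined by $j$, by the residue of $a$ modulo $2^k$, and by the set of marks
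\[
M=\{i\in\{0,\ldots,m-1\}:a+i\in2^l\Z_2\}.
\]
If $M$ is empty, there are $2^k$ choices for the residue. Otherwise $M$ determines the residue, and we count the possible sets $M$.

There are $m$ sets with one element. A set $M$ with at least two elements is determined by $l$ and by its least element $i_0$, which satisfy $i_0<2^l$ and $i_0+2^l<m$. If $L$ is maximal with $2^L<m$, then the number of such sets is at most
\[
\sum_{l<L}2^l+(m-2^L)<m .
\]
So the second case contributes at most $n(2m+2^k)$ patterns. Using $n\leq P_Y(5n)$ and (R3), we obtain
\[
P_X(m,n)\leq2mn+2^k\bigl(P_Y(5n)+n\bigr)\leq2mn+h(n)P_Y(5n).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm: simplex}.}
Let $h(n)=\max\{2,\sqrt{g(n)}\}$ and $p_n=n\,h(\lceil n/5\rceil)$. By Theorem~\ref{thm: CD}, there is an infinite Toeplitz $\Z$-subshift $Y$ such that $\cM(Y)$ is affinely homeomorphic to $K$ and $P_Y(n)/p_n\to0$. In particular, $P_Y(5n)\leq n\,h(n)$ for all large $n$. Proposition~\ref{prop: transfer} now provides an aperiodic Toeplitz $\Z^2$-subshift $X$ which satisfies (1) and
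\[
P_X(m,n)\leq2mn+n\,h(n)^2=2mn+n\,g(n)
\]
for all $m$ and all large $n$. \qed

\begin{remark}
Adding Sturmian factors in further coordinate directions, as in Remark~\ref{rem: order}, we obtain for every $d\geq2$ and every $K$ a minimal aperiodic $\Z^d$-subshift with simplex of invariant measures $K$ and with $O(n^d)$ patterns on the cube of side $n$. Hence a bound on cubes alone is insufficient in all dimensions $d\geq2$. We do not know whether a bound proportional to the volume on \emph{all} boxes forces finitely many ergodic measures when $d\geq3$. The proof of Lemma~\ref{lem: no crossing} uses that non-parallel lines meet, which is special to the plane.
\end{remark}

\begin{thebibliography}{MMMMM}

\bibitem[ADG+16]{ADG16} Adiceam, F.; Damanik, D.; G\"ahler, F.; Grimm, U.; Haynes, A.; Julien, A.; Navas, A.; Sadun, L.; Weiss, B. \textit{Open problems and conjectures related to the theory of mathematical quasicrystals.} Arnold Math. J. 2 (2016), 579--592.

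\bibitem[BJL16]{BJL16} Baake, M.; J\"ager, T.; Lenz, D. \textit{Toeplitz flows and model sets.} Bull. Lond. Math. Soc. 48 (2016), 691--698.

\bibitem[BV00]{BV00} Berth\'e, V.; Vuillon, L. \textit{Tilings and rotations on the torus: a two-dimensional generalization of Sturmian sequences.} Discrete Math. 223 (2000), 27--53.

\bibitem[Bo85]{Bo85} Boshernitzan, M. \textit{A unique ergodicity of minimal symbolic flows with linear block growth.} J. Analyse Math. 44 (1984/85), 77--96.

\bibitem[Ca00]{Ca00} Cassaigne, J. \textit{Subword complexity and periodicity in two or more dimensions.} Developments in Language Theory (Aachen, 1999), 14--21. World Scientific, 2000.

\bibitem[CD22]{CD22} Cecchi Bernales, P.; Donoso, S. \textit{Strong orbit equivalence and superlinear complexity.} arXiv preprint, 2022.

\bibitem[Co06]{Co06} Cortez, M. I. \textit{$\Z^d$ Toeplitz arrays.} Discrete Contin. Dyn. Syst. 15 (2006), 859--881.

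\bibitem[CDGJ25]{CDGJ25} Cortez, M. I.; Drewlo, J.; G\'omez, J.; J\"ager, T. \textit{Constructing Toeplitz arrays via cut and project schemes.} arXiv preprint, 2025.

\bibitem[CK15]{CK15} Cyr, V.; Kra, B. \textit{Nonexpansive $\Z^2$-subdynamics and Nivat's conjecture.} Trans. Amer. Math. Soc. 367 (2015), 6487--6537.

\bibitem[CK19]{CK19} Cyr, V.; Kra, B. \textit{Counting generic measures for a subshift of linear growth.} J. Eur. Math. Soc. 21 (2019), 355--380.

\bibitem[CK20]{CK20} Cyr, V.; Kra, B. \textit{Realizing ergodic properties in zero entropy subshifts.} Israel J. Math. 240 (2020), 119--148.

\bibitem[DF17]{DF17} Damron, M.; Fickenscher, J. \textit{On the number of ergodic measures for minimal shifts with eventually constant complexity growth.} Ergodic Theory Dynam. Systems 37 (2017), 2099--2130.

\bibitem[Do91]{Do91} Downarowicz, T. \textit{The Choquet simplex of invariant measures for minimal flows.} Israel J. Math. 74 (1991), 241--256.

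\bibitem[DOP22]{DOP22} Dykstra, A.; Ormes, N.; Pavlov, R. \textit{Subsystems of transitive subshifts with linear complexity.} Ergodic Theory Dynam. Systems 42 (2022), 1967--1993.

\bibitem[EKM03]{EKM03} Epifanio, C.; Koskas, M.; Mignosi, F. \textit{On a conjecture on bidimensional words.} Theoret. Comput. Sci. 299 (2003), 123--150.

\bibitem[FW65]{FW65} Fine, N. J.; Wilf, H. S. \textit{Uniqueness theorems for periodic functions.} Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem[KS20]{KS20} Kari, J.; Szabados, M. \textit{An algebraic geometric approach to Nivat's conjecture.} Inform. and Comput. 271 (2020), 104481.

\bibitem[Ka73]{Ka73} Katok, A. B. \textit{Invariant measures of flows on orientable surfaces.} Dokl. Akad. Nauk SSSR 211 (1973), 775--778.

\bibitem[QZ04]{QZ04} Quas, A.; Zamboni, L. \textit{Periodicity and local complexity.} Theoret. Comput. Sci. 319 (2004), 229--240.

\bibitem[Ve78]{Ve78} Veech, W. A. \textit{Interval exchange transformations.} J. Analyse Math. 33 (1978), 222--272.

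\end{thebibliography}
\end{document}
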